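\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
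\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Sharp pseudo-localisation]{Sharp pseudo-localisation of singular integrals in commutative and non-commutative $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal decay in Parcet's pseudo-localisation principle. For kernels of H\"older exponent $\gamma$ and shift $s$, the best constant in $L^p$ is comparable to $p\gamma^{-1}2^{-s\gamma}$, for all $p\in[1,\infty)$ and for functions with values in any Banach space. This improves a theorem of Hyt\"onen, and it extends in a sharp form to Dini kernels. For operator-valued functions localised by non-commuting projections the answer is different: the best constant is of order $2^{-s\gamma}\sqrt{\log(2+s)}$ for every $p\in(1,\infty)$, and it is infinite for $p=1$.
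\end{abstract}

\maketitle

\section{Introduction}

A martingale transform leaves a function on the set where its martingale differences live. A singular integral spreads it out, and the pseudo-localisation principle of J.~Parcet \cite{Parcet} limits this spreading. To a function $f$ and a shift $s\in\N$ it attaches a set $\Sigma_{f,s}$ (see Definition~\ref{def:Sigma}) such that
\begin{equation}\label{eq:Parcet}
  \Norm{1_{\Sigma_{f,s}^c}Tf}{2}\lesssim(1+s)2^{-s\gamma/4}\Norm{f}{2},\qquad
  \Norm{1_{\Sigma_{f,s}^c}Tf}{1}\lesssim 2^{-s\gamma}\Norm{f}{1}
\end{equation}
for all normalised Calder\'on--Zygmund operators $T$ of H\"older exponent $\gamma\in(0,1]$. The exponent $\gamma/4$ was raised to $\gamma/2$ by Mei and Parcet \cite{MeiPar}. Parcet's question about other values of $p$ was answered by T.~Hyt\"onen \cite{Hytonen}, who proved that
\begin{equation}\label{eq:Hytonen}
  \Norm{1_{\Sigma_{f,s}^c}Tf}{p}\lesssim(1+s)2^{-s\min(\gamma,1/2,1/p')}\Norm{f}{p},\qquad 1<p<\infty.
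\end{equation}
He also gave a version for UMD spaces, where the decay depends on the type of the space. As he pointed out, the exponent in \eqref{eq:Hytonen} degenerates as $p\to1$, and so misses the bound proposed in \cite[Section~A.4]{Parcet} by formal interpolation of \eqref{eq:Parcet}.

We show that the correct factor in \eqref{eq:Hytonen} is $2^{-s\gamma}$, for every $p\in[1,\infty)$ and in every Banach space. In particular, the interpolated bound is true. More precisely, for kernels with a modulus of continuity $\omega$, the best constant is comparable to $p\int_0^{2^{-s}}\omega(t)\ud t/t$, uniformly in $p$, $s$ and $\omega$. The upper bound has a short proof. As in Parcet's $L^1$ argument, we split $f$ into disjointly supported pieces. Their images are dominated by a Marcinkiewicz integral, to which the weighted argument of Fefferman and Stein \cite{FS} applies.

That proof is not available in the setting for which the principle was invented. There $f$ takes values in a von Neumann algebra, and $1_{\Sigma_{f,s}^c}$ becomes a projection $\zeta$ which does not commute with $f$. Improving Parcet's estimate in this setting, Cadilhac \cite[Theorems 2.1 and 5.1]{Cadilhac} obtained the decay $2^{-s\gamma/2}$ in $L^2$, and $2^{-s\gamma\theta_p}$ with some $\theta_p>0$ in $L^p$. (The original application, the weak type $(1,1)$ inequality, has since been proved without pseudo-localisation \cite{CCP}.) Most of the present paper is concerned with the estimate
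\begin{equation*}
  \Norm{\zeta Tf}{p}\lesssim\sqrt{\log(2+s)}\;2^{-s\gamma}\Norm{f}{p},\qquad 1<p<\infty,
\end{equation*}
and with a matrix example showing that its right side is exactly of the correct order.

Like \cite{Cadilhac,Hytonen,Parcet}, we expand $Tf$ in martingale differences. Like \cite{Hytonen}, we treat the coarse scales with an operator of Figiel. The difficulty lies in about $s$ intermediate scales, each of which may contribute $2^{-s\gamma}$. To add these up, we test on projections and discard a negligible spectral part. What is left is controlled by the overlap of a family of dilated projections. This overlap is exponentially integrable, which accounts for the logarithm.

\section{The set-up and the main results}

We keep the notation of \cite{Hytonen}. Thus $\abs{x}$ is the $\ell^\infty$ norm on $\R^n$, $\N=\{0,1,\dots\}$, and $\sD_k$ consists of the dyadic cubes of side-length $2^{-k}$. The conditional expectation onto the $\sD_k$-measurable functions is $\Exp_k$, and $\D_k:=\Exp_{k+1}-\Exp_k$. For $I\in\sD_k$ we put $\D_I:=1_I\D_k$ and $I\dot+\nu:=I+\ell(I)\nu$, where $\nu\in\Z^n$. The $s$th dyadic ancestor of $I$ is $I^{(s)}$, and $\lambda I$ is the concentric dilate. The uncentred maximal operator over cubes is $M$.

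\begin{definition}[\cite{Parcet}]\label{def:Sigma}
For a locally integrable $f$ and $s\in\N$, let $\Omega_k(f)$ be the union of the cubes of $\sD_k$ on which $\D_{k+s}f$ does not vanish identically. Let $\Sigma_{f,s}$ be the union over $k\in\Z$ of the $9$-fold dilates of these cubes; that is,
\begin{equation*}
  \Sigma_{f,s}=\bigcup\{9I^{(s)}:\D_If\neq0\}.
\end{equation*}
\end{definition}

Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing and concave, with $\omega(0)=0$ and
\begin{equation*}
  0<\omega_s:=\int_0^{2^{-s}}\omega(t)\frac{\ud t}{t}<\infty.
\end{equation*}
A scalar function $K$ is a \emph{normalised $\omega$-kernel} if $\abs{K(x,y)}\leq\omega(1)\abs{x-y}^{-n}$ and
\begin{equation*}
  \abs{K(x+h,y)-K(x,y)}+\abs{K(x,y+h)-K(x,y)}
  \leq\omega\Big(\frac{\abs{h}}{\abs{x-y}}\Big)\frac{1}{\abs{x-y}^n}
\end{equation*}
whenever $\abs{x-y}>2\abs{h}$. The kernels of \cite{Hytonen} correspond to $\omega(t)=t^\gamma$, for which $\omega_s=\gamma^{-1}2^{-s\gamma}$. An operator $T$ has kernel $K$ if $Tf(x)=\int K(x,y)f(y)\ud y$ for $x\notin\supp f$.

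No boundedness of $T$ is assumed in our first result. If the closed set $\supp f$ meets $\Sigma_{f,s}^c$, then $Tf$ is understood there as the series \eqref{eq:series} below. This agrees with the usual meaning when $T$ is bounded. The constants $c_n,C_n>0$ depend only on $n$.

\begin{theorem}\label{thm:comm}
Let $p\in[1,\infty)$ and $s\in\N$.
\begin{enumerate}
\item[(a)] Let $T$ have a normalised $\omega$-kernel, let $X$ be any Banach space, and let $f\in L^p(\R^n;X)$. Then
\begin{equation}\label{eq:main}
  \Big(\int_{\Sigma_{f,s}^c}\abs{Tf(x)}_X^p\ud x\Big)^{1/p}\leq C_n\,p\,\omega_s\Norm{f}{p}.
\end{equation}
Moreover, for every measurable $w\geq0$,
\begin{equation}\label{eq:weighted}
  \int_{\Sigma_{f,s}^c}\abs{Tf}_X\,w\ud x\leq2\cdot4^n\omega_s\int_{\R^n}\abs{f}_X\,Mw\ud x.
\end{equation}
\item[(b)] There are a scalar function $f\neq0$ and an operator $T$ with a normalised $\omega$-kernel and $\Norm{T}{2\to2}\leq\omega_s$ such that
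$\Norm{1_{\Sigma_{f,s}^c}Tf}{p}\geq c_n\,p\,\omega_s\Norm{f}{p}$.
\end{enumerate}
\end{theorem}

For the second result, let $\cM$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $\cN:=L^\infty(\R^n)\bar\otimes\cM$, with the trace $\Tr:=\int\otimes\,\tau$, so that $L^p(\cN)=L^p(\R^n;L^p(\cM))$. Its $\sD_k$-measurable elements form a subalgebra $\cN_k$. For operators, $\abs{h}^2:=h^*h$. A Calder\'on--Zygmund operator which is bounded on $L^2(\R^n)$ extends to $L^p(\cN)$ for $1<p<\infty$; see \eqref{eq:ParcetA}.

\begin{definition}\label{def:system}
A \emph{localising system} consists of projections $q_k=\sum_{Q\in\sD_k}q_Q1_Q\in\cN_k$, $k\in\Z$, and a projection $\zeta\in\cN$, such that $\zeta1_{5Q}\leq q_Q1_{5Q}$ for every dyadic cube $Q$.
\end{definition}

The commutative model is $q_k=1_{\Omega_k(f)^c}$ and $\zeta=1_{\Sigma_{f,s}^c}$. The definition covers the projections of \cite{Cadilhac}, as well as those of \cite{Parcet}, which satisfy the stronger condition with $9Q$. (Their indexing of martingale differences differs from ours by one.) Constants implied by $\lesssim$ depend only on $n$, $\gamma$ and the Lebesgue exponent in question.

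\begin{theorem}\label{thm:nc}
Let $\omega(t)=t^\gamma$, $\gamma\in(0,1]$, and let $p\in(1,\infty)$ and $s\in\N$.
\begin{enumerate}
\item[(a)] Let $T$ be bounded on $L^2(\R^n)$ with a normalised $\omega$-kernel. Let $(q_k),\zeta$ be a localising system and $f\in L^p(\cN)$. If $q_k\D_{k+s}f=0$ for all $k$, then
\begin{equation}\label{eq:nc}
  \Norm{\zeta Tf}{p}\lesssim\sqrt{\log(2+s)}\;2^{-s\gamma}\Norm{f}{p}.
\end{equation}
If only $q_k(\D_{k+s}f)q_k=0$ for all $k$, the same bound holds for $\zeta(Tf)\zeta$.
\item[(b)] Both estimates are sharp. There are a matrix algebra $\cM$, an operator $T$ as in (a) with $\Norm{T}{2\to2}\leq1$, a localising system (even with $9Q$ in place of $5Q$), and $f\neq0$ with $q_k\D_{k+s}f=0$ for all $k$, such that
\begin{equation*}
  \Norm{\zeta(Tf)\zeta}{p}\gtrsim\sqrt{\log(2+s)}\;2^{-s\gamma}\Norm{f}{p}.
\end{equation*}
\item[(c)] For each fixed $s$, the ratio $\Norm{\zeta(Tf)\zeta}{1}/\Norm{f}{1}$ is unbounded over the class of data described in (b).
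\end{enumerate}
\end{theorem}

Section~\ref{sec:comm} proves Theorem~\ref{thm:comm}(a), and Sections \ref{sec:red} and \ref{sec:V} prove Theorem~\ref{thm:nc}(a). The examples are in Section~\ref{sec:lower}. The following auxiliary functions are fixed throughout. Let
\begin{equation*}
  \psi(z):=\min\{1,(\abs{z}-1)_+\},\qquad\phi(z):=\psi(z)-\psi(z/2),\qquad
  \rho_k(x):=(-1)^{\lfloor2^kx_1\rfloor}.
\end{equation*}
Then $\phi\geq0$ vanishes unless $1<\abs{z}<4$, and $\phi\geq\frac12$ for $\frac32\leq\abs{z}\leq3$. Also $\rho_{k+1}=\D_k\rho_{k+1}$. Let $\theta\geq0$ be smooth, $\Z^n$-periodic, even in $x_1$ and of mean one, vanishing near the boundary of $[0,1]^n$, with $\theta\geq1$ on $[\frac12,\frac9{16}]^n$. Put $\theta_k(x):=\theta(2^kx)$.

\section{Reduction to a Marcinkiewicz integral}\label{sec:comm}

We may assume that $\Sigma_{f,s}\neq\R^n$. This alone forces $f$ to look like the bad part of a Calder\'on--Zygmund decomposition.

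\begin{lemma}\label{lem:Whitney}
Let $f\in L^p(\R^n;X)$, $1\leq p<\infty$, with $\Sigma_{f,s}\neq\R^n$. Let $\mathscr{W}$ consist of the maximal dyadic cubes $I$ with $\D_If\neq0$. Then $f=\sum_{I\in\mathscr{W}}1_If$, and $\int_If=0$ for every $I\in\mathscr{W}$.
\end{lemma}

\begin{proof}
There is no infinite increasing chain of cubes with $\D_If\neq0$, since the cubes $9I^{(s)}$ would then exhaust $\R^n$. So each such cube lies in a member of $\mathscr{W}$. As $\Norm{\Exp_jf}{\infty}\leq2^{jn/p}\Norm{f}{p}\to0$ for $j\to-\infty$, we have $\Exp_kf=\sum_{j<k}\D_jf$ everywhere. By maximality this vanishes on each $I\in\mathscr{W}\cap\sD_k$, and hence $\int_If=0$. Outside $\bigcup\mathscr{W}$ it vanishes for all $k$, and hence $f=0$ almost everywhere there.
\end{proof}

On $\Sigma_{f,s}^c$ we can now write
\begin{equation}\label{eq:series}
  Tf(x)=\sum_{I\in\mathscr{W}}\int_IK(x,y)f(y)\ud y.
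\end{equation}
The next proof shows that the series converges absolutely almost everywhere on $\Sigma_{f,s}^c$. Off $\supp f$ it equals the integral defining $Tf$. It also equals $Tf$ whenever $T$ is bounded from $L^p$ to $L^{p,\infty}$, because $\sum1_If$ converges in $L^p$.

\begin{proof}[Proof of Theorem~\ref{thm:comm}(a)]
Let $I\in\mathscr{W}$ have centre $c_I$. If $x\notin\Sigma_{f,s}$, then $\abs{x-c_I}\geq2^{s+2}\ell(I)$. Subtracting $K(x,c_I)$ from the kernel gives
\begin{equation*}
  \Big|\int_IK(x,y)f(y)\ud y\Big|_X\leq\omega\Big(\frac{\ell(I)}{\abs{x-c_I}}\Big)\frac{1}{\abs{x-c_I}^n}\int_I\abs{f}_X.
\end{equation*}
The annulus $2^m\ell(I)\leq\abs{x-c_I}<2^{m+1}\ell(I)$ lies in a cube of side-length $2^{m+2}\ell(I)$ containing $I$. So the integral of the right side against $w$ over $\Sigma_{f,s}^c$ is at most
\begin{equation*}
  4^n\sum_{m\geq s+2}\omega(2^{-m})\inf_IMw\int_I\abs{f}_X\leq2\cdot4^n\omega_s\int_I\abs{f}_X\,Mw.
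\end{equation*}
Summing over the disjoint cubes $I$ proves \eqref{eq:weighted}. Since $\Norm{M}{p'\to p'}\leq C_np$, the supremum over $\Norm{w}{p'}\leq1$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
Regularity of $K$ in the first variable was not used. Together with Buckley's bound \cite{Buckley} for $M$ on $L^{p'}(w^{1-p'})$, inequality \eqref{eq:weighted} also gives pseudo-localisation in $L^p(w)$ for $w\in A_p$, with the constant $C_{n,p}[w]_{A_p}\omega_s$.
\end{remark}

\begin{remark}
The main theorem of \cite{Hytonen} has a second part, in which $\Sigma_{f,s}$ is replaced by a cube. That part holds with any rate of decay. Let $\omega(t)=t^\gamma$, $\Norm{T}{2\to2}\leq1$ and $1<p<\infty$. Suppose that a scalar $f$ and a cube $Q$ satisfy $\Norm{1_{Q^c}f}{p}\leq\delta\Norm{f}{p}$, where $0<\delta\leq1$. Then $\Norm{T(1_{Q^c}f)}{p}\lesssim\delta\Norm{f}{p}$, and $\abs{T(1_Qf)(x)}\lesssim\abs{x-c_Q}^{-n}\abs{Q}^{1/p'}\Norm{f}{p}$ off $3Q$. Hence the $L^p$ norm of $Tf$ outside $3\delta^{-p'/n}Q$ is $\lesssim\delta\Norm{f}{p}$. In particular, one may take $\delta=2^{-s\gamma}$.
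\end{remark}

\section{Reduction of the non-commutative estimate to a model operator}\label{sec:red}

In this section and the next, $1<p<\infty$. For a finite sequence in $L^p(\cN)$ and independent random signs $\eps_j$, write
\begin{equation*}
  \Norm{(h_j)}{\Rad}:=\Exp_\eps\BNorm{\sum_j\eps_jh_j}{p},\qquad
  \Norm{(h_j)}{\col}:=\BNorm{\Big(\sum_j\abs{h_j}^2\Big)^{1/2}}{p},
\end{equation*}
and $\Norm{(h_j)}{\row}:=\Norm{(h_j^*)}{\col}$. Adjoints refer to the pairing $\Tr(g^*h)$, for which the column spaces with exponents $p$ and $p'$ are dual, as are the row spaces. We use the averages
\begin{equation*}
  A_jh:=\sum_{Q\in\sD_j}\frac{1_Q}{\abs{Q}}\int_{9Q}h.
\end{equation*}
The kernel $a_j(x,y)$ of $A_j$ is symmetric and has integral $9^n$ in each variable.

We first collect the known results that are needed; see \cite{PX} for background.

The non-commutative Khintchine inequalities \cite{LPP} say that the $\Rad$ norm is equivalent to the norm of the intersection of the column and row spaces if $p\geq2$, and to the norm of their sum if $p\leq2$. Also, $(\sum\Norm{h_j}{p}^p)^{1/p}\leq\Norm{(h_j)}{\col}$ for $p\geq2$.

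For linear maps $S_j$ we have the identity
\begin{equation}\label{eq:signs}
  \sum_jS_jh_j=\Exp_\eps\Big(\sum_j\eps_jS_j\Big)\Big(\sum_j\eps_jh_j\Big).
\end{equation}
Since $L^p(\cM)$ is a UMD space, it follows that
\begin{equation}\label{eq:uncond}
  \BNorm{\sum_j(\Exp_{v_j}-\Exp_{u_j})h_j}{p}\lesssim\Norm{(h_j)}{\Rad},\qquad
  \BNorm{\sum_j\pi_jh_j}{p}\leq\Norm{(h_j)}{\Rad}
\end{equation}
for disjoint intervals $[u_j,v_j)$ and pairwise orthogonal projections $\pi_j\in\cN$. Figiel's theorem \cite[Theorem~1]{Figiel} for UMD spaces gives, for $\abs{\nu}\leq4$ and $c_Q\in L^p(\cM)$,
\begin{equation}\label{eq:Figiel}
  \BNorm{\sum_j\sum_{Q\in\sD_j}(1_{Q\dot+\nu}-1_Q)c_Q}{p}\lesssim\BNorm{\sum_j\sum_{Q\in\sD_j}1_Q\rho_{j+1}c_Q}{p}.
\end{equation}
By \cite[Theorem~A]{Parcet}, an operator $W$ with a normalised $t^\gamma$-kernel and norm at most one on $L^2(\R^n)$ satisfies
\begin{equation}\label{eq:ParcetA}
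  \Norm{W}{L^r(\cN)\to L^r(\cN)}\leq C_{n,\gamma}\frac{r^2}{r-1},\qquad1<r<\infty.
\end{equation}

For $x_j\geq0$ and $1\leq u<\infty$ we have
\begin{equation}\label{eq:Doob}
  \BNorm{\sum_jA_jx_j}{u}\lesssim\BNorm{\sum_jx_j}{u}.
\end{equation}
With increasing conditional expectations in place of $A_j$, this is Junge's dual Doob inequality \cite{Junge}. It transfers to $A_j$ as in \cite{Mei}: every $9Q$, $Q\in\sD_j$, lies in a cube of generation $k=j-5$ of one of the filtrations $(\sD_k+(-2)^{-k}\alpha)_{k}$, $\alpha\in\{0,\frac13,\frac23\}^n$.

If $(k_l)$ is increasing and $x_l\geq0$ is $\sD_{k_{l+1}}$-measurable, then, for $1\leq u<\infty$,
\begin{equation}\label{eq:Rosenthal}
  \BNorm{\sum_lx_l}{u}\lesssim\BNorm{\sum_l\Exp_{k_l}x_l}{u}+\Big(\sum_l\Norm{x_l}{u}^u\Big)^{1/u}.
\end{equation}
This is the Burkholder inequality of Junge and Xu \cite{JX} in $L^{2u}$, applied to the self-adjoint martingale differences $\eps_lx_l^{1/2}$; note that $\sum x_l=\Exp_\eps\abs{\sum\eps_lx_l^{1/2}}^2$.

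Call an integral operator \emph{$j$-admissible} if its kernel is scalar and bounded in modulus by $a_j$. This property is preserved by taking adjoints, and by composition on either side with $\Exp_k$ for $k\geq j$.

\begin{lemma}\label{lem:adm}
If each $R_j$ is $j$-admissible, then
\begin{equation}\label{eq:CS}
  \abs{R_jh}^2\leq9^nA_j\abs{h}^2,\qquad\abs{(R_jh)^*}^2\leq9^nA_j\abs{h^*}^2,
\end{equation}
and $\Norm{(R_jh_j)}{\Rad}\lesssim\Norm{(h_j)}{\Rad}$.
\end{lemma}

\begin{proof}
The inequalities \eqref{eq:CS} are instances of the operator Cauchy--Schwarz inequality. With \eqref{eq:Doob}, they show that $(h_j)\mapsto(R_jh_j)$ is bounded on the column and row spaces for $p\geq2$. The same follows for $p<2$ by duality. Now apply the Khintchine inequalities.
\end{proof}

The model operator is the following one. It is estimated in Section~\ref{sec:V}.

\begin{proposition}\label{prop:V}
Let $N>m\geq0$ be integers. Let $\pi_k\in\cN_k$ be pairwise orthogonal projections, only finitely many of them non-zero. Let $R_j$ be $j$-admissible with $R_j=(\Exp_{j+N}-\Exp_j)R_j\Exp_{j+N}$. Then $Vf:=\sum_jR_j(\pi_{j+m}f)$ satisfies
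\begin{equation*}
  \Norm{Vf}{p}\lesssim\Lambda\Norm{f}{p},\qquad\Lambda:=(1+m)\sqrt{\log(2+N)}.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nc}(a), assuming Proposition~\ref{prop:V}]
By the continuity of $T$, we may suppose that $f=\sum_{\abs{k}\leq k_0}\D_{k+s}f$. For $\abs{k}\leq k_0$ put
\begin{equation*}
  e_k:=\bigwedge_{-k_0\leq j\leq k}q_j,\qquad\pi_k:=e_{k-1}-e_k=\sum_{Q\in\sD_k}\pi_Q1_Q,
\end{equation*}
and let $e_k:=1$, $\pi_k:=0$ for the other $k$. Since $5Q\subseteq5Q^{(i)}$, the projections $(e_k),\zeta$ again form a localising system. In particular $\zeta\pi_Q1_{5Q}=0$. Let
\begin{equation*}
  f_1:=\sum_k(1-e_k)\D_{k+s}f=\sum_k\pi_k(\id-\Exp_{k+s})(\pi_kf).
\end{equation*}
As $\Norm{(\pi_kf)}{\Rad}\leq\Norm{f}{p}$, Lemma~\ref{lem:adm} and \eqref{eq:uncond} give $\Norm{f_1}{p}\lesssim\Norm{f}{p}$. Under the two-sided hypothesis, both $f_1$ and $(f-f_1)^*$ satisfy the one-sided hypothesis for $(e_k)$. The two-sided estimate therefore follows from \eqref{eq:nc} for the kernels $K$ and $\overline{K}$.

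Assume now the one-sided hypothesis. Then $f=f_1$, so $f=\sum\pi_kf$ and $\Exp_{k+s}(\pi_kf)=0$.

Let $T_j$ have the kernel $K(x,y)\phi(2^j(x-y))$. This kernel is bounded by $a_j$, and its $\gamma$-H\"older seminorm is $\lesssim2^{j(n+\gamma)}$. Hence, for some $c>0$ and all $i\geq0$,
\begin{equation}\label{eq:gain}
  c2^{i\gamma}T_j(\id-\Exp_{j+i})\quad\text{and}\quad c2^{i\gamma}(\id-\Exp_{j+i})T_j\quad\text{are $j$-admissible.}
\end{equation}
Let $Q\in\sD_k$. Both $T$ and $T_j$ commute with left multiplication by the constant $\pi_Q$. So $\zeta T(1_Q\pi_Qf)$ and $\zeta T_j(1_Q\pi_Qf)$ vanish on $5Q$. For $x\notin5Q$ and $y\in Q$, we have $\sum_{m\geq0}\phi(2^{k-m}(x-y))=\psi(2^k(x-y))=1$. Summing over $Q$ and $k$, we obtain
\begin{equation}\label{eq:expansion}
  \zeta Tf=\zeta\sum_{m\geq0}\sum_jT_j(\pi_{j+m}f),
\end{equation}
where the series converges in $L^p$ by \eqref{eq:gain}.

Fix $m$, and put $\sigma:=s+m$ and $h_j:=\pi_{j+m}f$. Then $\Exp_{j+\sigma}h_j=0$, and $\sum_jT_jh_j$ is the sum of
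\begin{align*}
  F_1&:=\sum_{i\geq\sigma}\sum_j\D_{j+i}(\id-\Exp_{j+i})T_jh_j,\\
  F_2&:=\sum_{0\leq i<\sigma}\sum_j\D_{j+i}T_j(\id-\Exp_{j+2\sigma})h_j,\\
  F_3&:=\sum_j(\Exp_{j+\sigma}-\Exp_j)T_j(\id-\Exp_{j+\sigma})\Exp_{j+2\sigma}h_j,\\
  F_4&:=\sum_j\Exp_jT_j(\id-\Exp_{j+\sigma})h_j.
\end{align*}
Applying \eqref{eq:uncond}, \eqref{eq:gain} and Lemma~\ref{lem:adm} for each $i$, we get
\begin{equation*}
  \Norm{F_1}{p}+\Norm{F_2}{p}\lesssim\Big(\sum_{i\geq\sigma}2^{-i\gamma}+\sigma2^{-2\sigma\gamma}\Big)\Norm{f}{p}\lesssim2^{-\sigma\gamma}\Norm{f}{p}.
\end{equation*}
Proposition~\ref{prop:V} with $N=2\sigma+1$ gives
\begin{equation*}
  \Norm{F_3}{p}\lesssim(1+m)\sqrt{\log(2+\sigma)}\,2^{-\sigma\gamma}\Norm{f}{p}.
\end{equation*}

The kernel of the $j$th term of $F_4$ is $\sD_j$-measurable in $x$. So, by \eqref{eq:gain}, $c2^{\sigma\gamma}F_4$ is a sum over $\abs{\nu}\leq4$ of expressions
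\begin{equation*}
  \sum_j\sum_{Q\in\sD_j}1_{Q\dot+\nu}\fint_Qg_j,\qquad g_j:=\beta_{j,\nu}h_j,
\end{equation*}
with scalar functions $\abs{\beta_{j,\nu}}\leq1$. Here $\Norm{(g_j)}{\Rad}\leq\Norm{f}{p}$. Each such expression equals
\begin{equation*}
  \sum_j\sum_{Q\in\sD_j}(1_{Q\dot+\nu}-1_Q)\fint_Qg_j+\sum_j\pi_{j+m}\Exp_{j+m}g_j-\sum_{0\leq i<m}\sum_j\D_{j+i}g_j.
\end{equation*}
By \eqref{eq:Figiel}, the norm of the first term is controlled by that of $\sum_j\D_j(\rho_{j+1}\Exp_jg_j)$. Thus \eqref{eq:uncond} and Lemma~\ref{lem:adm} apply to all three terms, and $\Norm{F_4}{p}\lesssim(1+m)2^{-\sigma\gamma}\Norm{f}{p}$.

Inserting these bounds in \eqref{eq:expansion} proves \eqref{eq:nc}, because
\begin{equation*}
  \sum_{m\geq0}(1+m)\sqrt{\log(2+s+m)}\,2^{-(s+m)\gamma}\lesssim\sqrt{\log(2+s)}\,2^{-s\gamma}.\qedhere
\end{equation*}
\end{proof}

\section{The operator $V$}\label{sec:V}

We begin with the overlap estimate announced in the Introduction. What matters is the linear growth in $r$, which uses the adaptedness of the projections.

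\begin{lemma}\label{lem:overlap}
Let $\chi_k\in\cN_k$ be finitely many pairwise orthogonal projections whose sum $\chi$ has finite trace. Then, for $m\in\N$ and $2\leq r<\infty$,
\begin{equation*}
  \BNorm{\sum_kA_{k-m}\chi_k}{r}\leq C_n(1+m)\,r\,(\Tr\chi)^{1/r}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $H_j:=\exp(4^{-j}\Delta)$. The Gaussian kernel of $H_j$ dominates $c_na_j$, so
\begin{equation*}
  0\leq A_{k-m}\chi_k=A_{k-m}(\theta_k\chi_k)\leq C_nH_{k-m}(\theta_k\chi_k).
\end{equation*}
The function $\chi_k$ is constant on the cubes of $\sD_k$, and $\theta_k$ vanishes near their boundaries. Hence $(1-4^{-k}\Delta)(\theta_k\chi_k)=\tilde\theta_k\chi_k$, where $\tilde\theta_k(x):=(\theta-\Delta\theta)(2^kx)$. It follows that
\begin{equation*}
  H_{k-m}(\theta_k\chi_k)=\theta_k\chi_k+W_k(\tilde\theta_k\chi_k),
\end{equation*}
where $W_k$ is the Fourier multiplier with symbol $\mu(2^{-k}\xi)$, and
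\begin{equation*}
  \mu(\xi):=\frac{\exp(-4^m\abs{\xi}_2^2)-1}{1+\abs{\xi}_2^2}.
\end{equation*}
Here $\abs{\xi}_2$ is the Euclidean norm. For every multi-index $\alpha$,
\begin{equation*}
  \abs{\xi}_2^{\abs{\alpha}}\abs{\partial^\alpha\mu(\xi)}\leq C_{n,\alpha}\min\{4^m\abs{\xi}_2^2,\,1,\,\abs{\xi}_2^{-2}\}.
\end{equation*}
So $\sum_k\eps_k\mu(2^{-k}\xi)$ satisfies the Mikhlin conditions of all orders, with constants $C_{n,\alpha}(1+m)$. By the standard kernel estimates for such symbols \cite[Chapter~VI, \S4.4]{Stein}, inequality \eqref{eq:ParcetA} with $\gamma=1$ applies to $c_n(1+m)^{-1}\sum\eps_kW_k$. Both $\sum\theta_k\chi_k$ and $\sum\eps_k\tilde\theta_k\chi_k$ have $L^r$ norm at most $C_n(\Tr\chi)^{1/r}$. The claim now follows from \eqref{eq:signs}.
\end{proof}

Split the scales into the blocks $J_l:=\Z\cap[lN,(l+1)N)$, and put
\begin{equation*}
  V_lf:=\sum_{j\in J_l}R_j(\pi_{j+m}f),\qquad\text{so that}\quad V_l^*g=\sum_{j\in J_l}\pi_{j+m}R_j^*g.
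\end{equation*}
The next two lemmas concern the open range $2<p<\infty$. It suffices to prove them for projections of finite trace. Indeed, the formula $g=\int_0^\infty1_{(\lambda,\infty)}(g)\ud\lambda$ for $g\geq0$ turns a bound on projections into a bound from $L^{p,1}$ to $L^p$. Real interpolation \cite{PX} between two exponents of the range then gives the bound on $L^p$.

\begin{lemma}\label{lem:dual}
For $2<p<\infty$, we have $\Norm{V_l^*g}{p}\lesssim\Lambda\Norm{g}{p}$.
\end{lemma}

\begin{proof}
Let $g$ be a projection with $t:=\Tr g<\infty$. All sums are over $j\in J_l$. Define
\begin{equation*}
  \chi_{j+m}:=1_{(N^{-4},\infty)}\big(\pi_{j+m}(A_jg)\pi_{j+m}\big)=\sum_{Q\in\sD_{j+m}}\chi_Q1_Q.
\end{equation*}
Then $\chi_{j+m}\leq\pi_{j+m}$, and $\sum\Tr\chi_{j+m}\leq9^nN^5t$ by Chebyshev's inequality. Lemma~\ref{lem:overlap} with $r:=p+\log N$ shows that $B:=\sum A_j\chi_{j+m}$ satisfies
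\begin{equation}\label{eq:B}
  \Norm{gBg}{u}\leq\Norm{B}{r}\,t^{1/u-1/r}\lesssim(1+m)\log(2+N)\,t^{1/u},\qquad u\in\{1,p/2\}.
\end{equation}

Put $w_j:=(\pi_{j+m}-\chi_{j+m})R_j^*g$. By \eqref{eq:CS} we have $w_jw_j^*\leq9^nN^{-4}$, and clearly $\Norm{w_j}{1}\leq9^nt$. Since $p>2$, it follows that $\Norm{w_j}{p}\lesssim N^{-1}t^{1/p}$. Hence $\Norm{\sum w_j}{p}\lesssim t^{1/p}$.

For the rest of $V_l^*g$, orthogonality and \eqref{eq:CS} give
\begin{equation*}
  \Big|\sum_j\chi_{j+m}R_j^*g\Big|^2=\sum_j\abs{\chi_{j+m}R_j^*g}^2\leq9^n\sum_jX_j,\qquad
  X_j:=\sum_{Q\in\sD_{j+m}}1_QA_j(g\chi_Qg).
\end{equation*}
Here $X_j\in\cN_{j+m}$ and $0\leq X_j\leq9^n$. If $P\in\sD_j$, then $\fint_P\chi_{j+m}\leq A_j\chi_{j+m}$ on $9P$. So on $P$ we have
\begin{equation*}
  \Exp_jX_j=\frac{1}{\abs{P}}\int_{9P}g(x)\Big(\fint_P\chi_{j+m}\Big)g(x)\ud x\leq A_j\big(g(A_j\chi_{j+m})g\big).
\end{equation*}
By \eqref{eq:Doob}, $\Norm{\sum\Exp_jX_j}{u}\lesssim\Norm{gBg}{u}$ for $u\in\{1,p/2\}$. In particular,
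\begin{equation*}
  \sum_j\Norm{X_j}{p/2}^{p/2}\lesssim\sum_j\Tr X_j\lesssim\Norm{gBg}{1}.
\end{equation*}
Apply \eqref{eq:Rosenthal} to each residue class of $j$ modulo $m+1$, and then use \eqref{eq:B}:
\begin{equation*}
  \BNorm{\sum_jX_j}{p/2}\lesssim(1+m)\big(\Norm{gBg}{p/2}+\Norm{gBg}{1}^{2/p}\big)\lesssim\Lambda^2t^{2/p}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:row}
For $2<p<\infty$, we have $\Norm{(V_lf_l)}{\row}\lesssim\Lambda\big(\sum_l\Norm{f_l}{p}^p\big)^{1/p}$.
\end{lemma}

\begin{proof}
This is a bound from $L^p(\ell^\infty\bar\otimes\cN)$ to $L^p(\cN\bar\otimes B(\ell^2))$. So we may assume that the $f_l$ are projections with $t:=\sum\Tr f_l<\infty$. Let $\delta:=N^{-p/(p-2)}$. For $j\in J_l$, put
\begin{equation*}
  \chi_{j+m}:=1_{(\delta,\infty)}\big(\pi_{j+m}(\Exp_{j+m}f_l)\pi_{j+m}\big),\qquad\pi_{j+m}':=\pi_{j+m}-\chi_{j+m}.
\end{equation*}
Then $\sum_j\Tr\chi_{j+m}\leq t/\delta$. Write $V_lf_l=x_l+x_l'$, where
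\begin{equation*}
  x_l:=\sum_{j\in J_l}R_j(\chi_{j+m}f_l),\qquad x_l':=\sum_{j\in J_l}R_j(\pi_{j+m}'f_l).
\end{equation*}

The operators $y_j:=\pi_{j+m}'(\Exp_{j+m}f_l)\pi_{j+m}'$ have orthogonal supports. Their sum over all $j$ has norm at most $\delta$ in $L^\infty$ and at most $t$ in $L^1$. Since $A_j=A_j\Exp_{j+m}$, it follows from \eqref{eq:CS} that $x_l'x_l'^*\leq9^nN\sum_{j\in J_l}A_jy_j$. Thus \eqref{eq:Doob} gives
\begin{equation*}
  \Norm{(x_l')}{\row}^2\lesssim N\BNorm{\sum_jy_j}{p/2}\leq N\delta^{1-2/p}t^{2/p}=t^{2/p}.
\end{equation*}

Next put $B_l:=\sum_{j\in J_l}A_j\chi_{j+m}$ and $C_l:=\sum_{j\in J_l}A_j(f_l\chi_{j+m}f_l)$. Let $\kappa_j$ be the kernel of $R_j$, and let $Y_j:=\operatorname{diag}(\chi_{j+m},\chi_{j+m}f_l)$. Since $\abs{\kappa_j}\leq a_j$,
\begin{equation*}
  \begin{pmatrix}B_l&x_l\\x_l^*&C_l\end{pmatrix}(x)
  =\sum_{j\in J_l}\int Y_j(y)^*\begin{pmatrix}a_j&\kappa_j\\\overline{\kappa}_j&a_j\end{pmatrix}(x,y)\,Y_j(y)\ud y\geq0.
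\end{equation*}
Therefore $x_l=B_l^{1/2}z_lC_l^{1/2}$ for some contractions $z_l\in\cN$. So the row $(x_l)$ is the product of the row $(B_l^{1/2})$ and the diagonal matrix with entries $z_lC_l^{1/2}$. Let $r:=p+\log N$ and $1/u:=2/p-1/r$, so that $1<u\leq p$. H\"older's inequality gives
\begin{equation*}
  \Norm{(x_l)}{\row}^2\leq\BNorm{\sum_lB_l}{r}\Big(\sum_l\Norm{C_l}{u}^u\Big)^{1/u}.
\end{equation*}
By Lemma~\ref{lem:overlap}, the first factor is at most $C_n(1+m)r(t/\delta)^{1/r}\lesssim\Lambda^2t^{1/r}$. By \eqref{eq:Doob},
$\Norm{C_l}{u}^u\leq\Norm{C_l}{1}+\Norm{C_l}{p}^p\lesssim\Tr f_l$. Hence $\Norm{(x_l)}{\row}^2\lesssim\Lambda^2t^{2/p}$.
\end{proof}

Lemma~\ref{lem:dual} bounds a single $V_l$ for $p<2$, and Lemma~\ref{lem:row} does so for $p>2$. By interpolation and duality,
\begin{equation}\label{eq:block}
  \Norm{V_l}{p\to p}+\Norm{V_l^*}{p\to p}\lesssim\Lambda,\qquad1<p<\infty.
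\end{equation}
It remains to combine the blocks without further loss.

\begin{lemma}\label{lem:col}
For $1<p<\infty$, we have $\Norm{(V_lh_l)}{\col}\lesssim\Lambda\Norm{(h_l)}{\col}$.
\end{lemma}

\begin{proof}
By duality, it is enough to prove the bound for $p\geq2$ and for both families $S_l=V_l$ and $S_l=V_l^*$. We may take $h_l\in L^2\cap L^p$. The operator $S_l$ commutes with right multiplication by constants $b\in\cM$, and $1_QS_lh=1_QS_l(1_{9Q}h)$ for $Q\in\sD_{lN}$. Applying \eqref{eq:block} in $L^2$ to $1_{9Q}h_lb$, we obtain
\begin{equation*}
  \tau\Big(b^*\Big(\int_Q\abs{S_lh_l}^2\Big)b\Big)\lesssim\Lambda^2\,\tau\Big(b^*\Big(\int_{9Q}\abs{h_l}^2\Big)b\Big).
\end{equation*}
As $b$ is arbitrary, this is the operator inequality $\Exp_{lN}\abs{S_lh_l}^2\lesssim\Lambda^2A_{lN}\abs{h_l}^2$.

The assumptions on $R_j$ and $m<N$ make $S_lh_l$ measurable with respect to $\sD_{(l+2)N}$. So \eqref{eq:Rosenthal} applies separately to the even and the odd $l$. Together with \eqref{eq:block} and \eqref{eq:Doob}, it gives
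\begin{equation*}
  \Norm{(S_lh_l)}{\col}^2\lesssim\Lambda^2\BNorm{\sum_lA_{lN}\abs{h_l}^2}{p/2}+\Lambda^2\Big(\sum_l\Norm{h_l}{p}^p\Big)^{2/p}\lesssim\Lambda^2\Norm{(h_l)}{\col}^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Let $f_l:=\sum_{j\in J_l}\pi_{j+m}f$. Then $\Norm{(f_l)}{\col}\leq\Norm{f}{p}$ and
\begin{equation*}
  Vf=\sum_lV_lf_l=\sum_l(\Exp_{(l+2)N}-\Exp_{lN})V_lf_l.
\end{equation*}
Using \eqref{eq:uncond} for the even and the odd $l$, we get $\Norm{Vf}{p}\lesssim\Norm{(V_lf_l)}{\Rad}$. For $p\leq2$ this is controlled by the column norm, which Lemma~\ref{lem:col} estimates. For $p>2$ the row norm is also needed. It is estimated by Lemma~\ref{lem:row}, since then $(\sum\Norm{f_l}{p}^p)^{1/p}\leq\Norm{(f_l)}{\col}$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

All our kernels are built by the following device.

\begin{lemma}\label{lem:kernel}
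Let $K=\sum_jK_j$ be a finite sum, where $K_j$ vanishes unless $\frac14\leq2^j\abs{x-y}\leq4$. Suppose that, for some $\delta_j\in(0,1]$,
\begin{equation*}
  \abs{K_j}\leq C_n2^{jn}\omega(\delta_j),\qquad\operatorname{Lip}(K_j)\leq C_n2^{j(n+1)}\omega(\delta_j)/\delta_j.
\end{equation*}
Then $c_nK$ is a normalised $\omega$-kernel.
\end{lemma}

\begin{proof}
For $\abs{x-y}>2\abs{h}$, only boundedly many $j$ contribute, all with $2^{-j}$ comparable to $\abs{x-y}$. The size estimate follows. By monotonicity and concavity, the increments of $K_j$ are at most
$C_n2^{jn}\omega(\delta_j)\min\{1,2^j\abs{h}/\delta_j\}\leq C_n2^{jn}\omega(2^j\abs{h})$.
Finally, $\omega(\lambda t)\leq\lambda\omega(t)$ for $\lambda\geq1$.
\end{proof}

In each example, $T$ is the integral operator with kernel $K$, and the final multiplication by a small normalising constant is left implicit.

For $P\in\sD_k$, let $P^\md\in\sD_{k+4}$ be the cube whose lower corner is the centre of $P$. Let $P^\low\in\sD_{k+4}$ be the cube with the same lower corner as $P$. Then $9P^\md\subseteq P\setminus P^\low$. Put
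\begin{equation*}
  \rho_P:=1_{P^\md}\,\rho_{k+s+5},\qquad\beta_P:=\rho_P\,\theta_{k+s+5}.
\end{equation*}
Thus $\abs{\beta_P}\leq C_n$, $\operatorname{Lip}(\beta_P)\leq C_n2^{k+s}$, and
\begin{equation}\label{eq:atoms}
  \rho_P=\D_{(k+4)+s}\,\rho_P,\qquad\int\beta_P\rho_P=16^{-n}\abs{P}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:comm}(b)]
Concavity gives $\sum_{m\geq1}\omega(2^{-s-m})\geq\omega_s/(2\log2)$. So we can choose an integer $D\geq7$ with $\sum_{m=1}^{D-6}\omega(2^{-s-m})\geq\omega_s/2$. Let $L:=\lceil p\rceil$ and $E_0:=[0,1)^n$. For $1\leq i\leq L$, define
\begin{equation*}
  \sP_i:=\{P\in\sD_{iD}:P\subseteq E_{i-1}\},\qquad E_i:=\bigcup_{P\in\sP_i}P^\low.
\end{equation*}
Let $f:=\sum_i\sum_{P\in\sP_i}\rho_P$. The cubes $P^\md$ which occur are disjoint, so $\Norm{f}{p}\leq1$. By \eqref{eq:atoms}, $\Sigma_{f,s}$ is the union of the cubes $9P^\md$. It therefore misses $E_L$, which has measure $16^{-nL}$.

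For $j=iD-m$ with $1\leq i\leq L$ and $1\leq m\leq D-6$, put $\delta_j:=2^{-s-m}$ and
\begin{equation*}
  K_j(x,y):=\omega(\delta_j)2^{jn}\phi(2^j(x-y))\sum_{P\in\sP_i}\beta_P(y).
\end{equation*}
Lemma~\ref{lem:kernel} applies. Each $y$ is involved with at most one $i$, so $\abs{T^*g}\leq C_n\omega_sMg$. Hence $\Norm{T}{2\to2}\leq C_n\omega_s$.

Note that $K_j(x,y)f(y)\geq0$. Let $x\in E_L$, and let $I\in\sD_{j+1}$ contain $x$. Since $j-2\geq(i-1)D+4$, we have $I^{(3)}\subseteq E_{i-1}$. One of the two cubes $I\dot+(\pm4,0,\dots,0)$ lies in $I^{(3)}$. It is a union of cubes of $\sP_i$, and $\phi(2^j(x-y))\geq\frac12$ for $y$ in it. By \eqref{eq:atoms}, $\int K_j(x,y)f(y)\ud y\geq c_n\omega(\delta_j)$. Summing over $i$ and $m$ gives $Tf\geq c_nL\omega_s$ on $E_L$. Since $\abs{E_L}^{1/p}\geq16^{-2n}$, the claim follows.
\end{proof}

If the integral defining $\omega_s$ diverges, the same example with $D\to\infty$ shows that \eqref{eq:main} fails with any finite constant.

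\begin{proof}[Proof of Theorem~\ref{thm:nc}(b)]
Let $d=2^L$ be the largest power of two with $d\leq s+2$. Let $v_0,\dots,v_d$ be the standard basis of $\mathbb{C}^{d+1}$, and let $\cM$ be the algebra of matrices on this space, with the usual trace. We identify a vector $v\perp v_0$ with the matrix $vv_0^*$. All Schatten norms of this matrix equal the Euclidean norm of $v$.

On $[0,1)^n$, define vector-valued functions recursively for $j=1,\dots,d-1$ by
\begin{equation*}
  v_{d+j}:=\frac{v_{2j-1}+\rho_jv_{2j}}{\sqrt2},\qquad u_j:=\frac{v_{2j-1}-\rho_jv_{2j}}{\sqrt2}.
\end{equation*}
Since $2j<d+j$, the vectors $v_{2j-1}$ and $v_{2j}$ depend only on $\rho_1,\dots,\rho_{j-1}$. By induction, the system $u_1,\dots,u_j,v_{2j+1},\dots,v_{d+j}$ is orthonormal at every point. In particular, $u_1,\dots,u_{d-1}$ and $g:=v_{2d-1}$ are orthonormal.

The vectors $v_1,\dots,v_{2d-1}$ form a complete binary tree of height $L$ with root $g$. The $2^l$ vectors at depth $l$ are orthonormal, and $g$ is $2^{-l/2}$ times a signed sum of them. Hence $\lambda_j:=\abs{\pair{g}{v_{d+j}}}$ is a constant, equal to $2^{-l/2}$ when $v_{d+j}$ has depth $l$. Consequently
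\begin{equation*}
  \sum_{j=1}^{d-1}\lambda_j^2=\sum_{l=0}^{L-1}2^l2^{-l}=L.
\end{equation*}

Let $\sP_j:=\{P\in\sD_j:P\subseteq[0,1)^n\}$. For $P\in\sP_j$, let $u_P$ be the value of $u_j$ on $P$. Let $P'$ be the dyadic sibling of $P$ in the $x_1$ direction. Passing from $P$ to $P'$ reverses $\rho_j$ and preserves the earlier signs, so
\begin{equation}\label{eq:flip}
  v_{d+j}=u_P\quad\text{on }P'.
\end{equation}
Define
\begin{equation*}
  f:=\sum_{j=1}^{d-1}\lambda_j\sum_{P\in\sP_j}\rho_Pu_P,\qquad
  q_{P^\md}:=1-u_Pu_P^*,\qquad
  \zeta:=1_{[0,1)^n}(gg^*+v_0v_0^*),
\end{equation*}
and $q_Q:=1$ for all other cubes. As $g\perp u_P$ on $P\supseteq9P^\md$, this is a localising system with $9Q$ in place of $5Q$. By \eqref{eq:atoms}, $q_k\D_{k+s}f=0$ for all $k$. Pointwise orthonormality gives $\Norm{f}{p}\leq\sqrt L$.

For $1\leq j\leq d-1$, let
\begin{equation*}
  K_j(x,y):=2^{jn-s\gamma}\,\theta_d(x)\operatorname{sgn}\pair{g(x)}{v_{d+j}(x)}\sum_{P\in\sP_j}1_{P'}(x)\beta_P(y).
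\end{equation*}
The sign and the indicators are $\sD_d$-measurable, and $d\leq s+2$. So Lemma~\ref{lem:kernel} applies with $\delta_j=2^{-s}$. By Schur's test, $\Norm{T}{2\to2}\lesssim d2^{-s\gamma}\lesssim1$.

We claim that $\int\beta_P\rho_R=0$ for distinct $P\in\sP_j$ and $R\in\sP_i$. If $i=j$, the supports are disjoint. If $i<j$, then $\rho_R$ is $\sD_{j+s+4}$-measurable, while $\Exp_{j+s+4}\beta_P=0$. If $i>j$, consider a cube $I\in\sD_{j+s+5}$. The indicator of $R^\md$ is constant on $I$, because $i+4\leq s+5$. Under the reflection of $I$ in the first coordinate, $\rho_R$ is therefore odd, while $\beta_P$ is even. This proves the claim.

It now follows from \eqref{eq:atoms} and \eqref{eq:flip} that, on $[0,1)^n$,
\begin{equation*}
  \pair{g}{Tf}=16^{-n}2^{-s\gamma}\theta_d\sum_j\lambda_j\abs{\pair{g}{v_{d+j}}}=16^{-n}2^{-s\gamma}L\,\theta_d.
\end{equation*}
Since $\zeta(Tf)\zeta=\pair{g}{Tf}\,gv_0^*$ there, and $\theta_d$ has mean one, we conclude that
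\begin{equation*}
  \Norm{\zeta(Tf)\zeta}{p}\geq16^{-n}2^{-s\gamma}L\geq16^{-n}2^{-s\gamma}\sqrt L\,\Norm{f}{p}.
\end{equation*}
As $L$ is comparable to $\log(2+s)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}(c)]
Let $d\geq1$ be arbitrary, and identify vectors with matrices as before. Let $D:=s+5$ and $G_0:=[0,1)^n$. For $1\leq i\leq d$, put
\begin{equation*}
  \sP_i:=\{P\in\sD_{iD}:P\subseteq G_{i-1}\},\qquad
  G_i:=\bigcup_{P\in\sP_i}P^\md,\qquad E_i:=\bigcup_{P\in\sP_i}P^\low.
\end{equation*}
The sets $E_i\subseteq G_{i-1}\setminus G_i$ are disjoint. Let $f_i:=1_{G_d}\rho_{(i+1)D}$ and $f:=\sum_if_iv_i$, so that $\Norm{f}{1}=\sqrt d\,\abs{G_d}$.

The function $\Exp_{(i+1)D}1_{G_d}$ is a multiple of $1_{G_i}$, whence $\Exp_{iD+4+s}f_i=0$. So $\Omega_k(f_i)$ is empty for $k<iD+4$, and it lies in $G_i$ for $k\geq iD+4$. Thus $\Sigma_{f_i,s}$ misses $E_i$. It follows that
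\begin{equation*}
  q_k:=1-\sum_{i=1}^d1_{\Omega_k(f_i)}v_iv_i^*,\qquad\zeta:=v_0v_0^*+\sum_{i=1}^d1_{E_i}v_iv_i^*
\end{equation*}
form a localising system with $9Q$ in place of $5Q$, and $q_k\D_{k+s}f=0$ for all $k$. Take
\begin{equation*}
  K_{iD}(x,y):=2^{iDn-s\gamma}\,\theta_{iD+4}(x)\sum_{P\in\sP_i}1_{P^\low}(x)\beta_P(y).
\end{equation*}
Lemma~\ref{lem:kernel} applies with $\delta_{iD}=2^{-s}$. Since the $E_i$ are disjoint, $\abs{Th}\leq C_nMh$ for scalar $h$, and so $\Norm{T}{2\to2}\leq C_n$.

For $P\in\sP_i$, the choice of $\theta$ gives $\int\beta_Pf_i=\int_{P\cap G_d}\theta_{(i+1)D}\geq\abs{P\cap G_d}$. Therefore
\begin{equation*}
  \Norm{\zeta(Tf)\zeta}{1}=\sum_{i=1}^d\int_{E_i}\abs{Tf_i}\geq16^{-n}2^{-s\gamma}d\,\abs{G_d}=16^{-n}2^{-s\gamma}\sqrt d\,\Norm{f}{1}.
\end{equation*}
It remains to let $d\to\infty$.
\end{proof}

\end{document}
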